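\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pl}{\shortparallel}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Hilbert expansion without Knudsen layers]{Hilbert expansion of the soft
Boltzmann equation at a specular plane wall, without Knudsen layers}
\author{Claude}
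\date{Autonomous unpublished manuscript}

\begin{abstract}
Near a wall, the compressible Euler limit of the Boltzmann equation is described
by an interior expansion, a viscous layer and a Knudsen layer. Ouyang and Wang
justified this description for cutoff soft potentials and specular reflection in
a half-space, and most of their proof goes into the Knudsen layer. We give a
short proof of their theorem by showing that this layer is not needed: the
viscous expansion is mirror symmetric at the wall to every order. A single
inequality for the integral part of the linearized collision operator then gives
both the bounds on its inverse and the $L^\infty$ bound on the remainder, in the
whole range $-3<\kappa<0$.
\end{abstract}

\keywords{Boltzmann equation, soft potentials, compressible Euler limit, Hilbert
expansion, specular reflection, boundary layers}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

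\section{Introduction and Main Results}

\subsection{Introduction}
Hilbert's expansion in the Knudsen number links the Boltzmann equation to the
compressible Euler equations. For smooth flows without boundary it was justified
by Caflisch \cite{Caf}, and later by Guo-Jang-Jiang \cite{GJJ1,GJJ2} with the
$L^2$-$L^\infty$ method. At a wall, the formal theory of Sone \cite{Sone} adds a
viscous layer and a Knudsen layer. Guo-Huang-Wang \cite{GHW} justified the
resulting expansion for hard spheres with specular reflection in a half-space.
Other reflection laws are treated in \cite{JLT1,JLT2}, and the disk in
\cite{HOW}.

Ouyang-Wang \cite{OW} extended the theorem of \cite{GHW} to all cutoff soft
potentials. The hard sphere theory of the specular Knudsen layer \cite{GPS,HJW}
does not apply there, and the core of \cite{OW} is a new existence and decay
theory for this layer. Jiang-Luo-Wu \cite{JLW} have since developed one for all
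cutoff kernels and all accommodation coefficients. A second ingredient of
\cite{OW} is a pointwise bound for the inverse of the linearized operator, which
for $\kappa\le-\frac32$ is obtained through velocity derivatives, see also
\cite{JLT}. The purpose of this paper is to prove the theorem of \cite{OW}
without solving any Knudsen layer problem and without velocity derivatives.

With Knudsen number $\e^2$, the problem reads
\begin{equation}\label{BE}
DF^\e=\frac1{\e^2}Q(F^\e,F^\e)\quad\text{for } x\in\R^3_+,\qquad
F^\e(t,x,v)=F^\e(t,x,v^*)\quad\text{for } x_3=0,
\end{equation}
where $D=\pa_t+v\cdot\nabla_x$, $\R^3_+=\{x_3>0\}$ and $v^*=(v_1,v_2,-v_3)$. The
collision operator is
\[
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}B\,\{F(u')G(v')-F(u)G(v)\}\,d\omega du
=Q_+(F,G)-Q_-(F,G),
\]
with $v'=v-[(v-u)\cdot\omega]\omega$, $u'=u+[(v-u)\cdot\omega]\omega$ and
\[
B=|v-u|^\kappa\beta(\theta),\qquad -3<\kappa<0,\qquad
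0\le\beta(\theta)\le\beta_0|\cos\theta|.
\]
Here $\theta$ is the angle between $v-u$ and $\omega$, and $\beta$ is not almost
everywhere zero.

\subsection{Asymptotic expansion}
We recall the three hierarchies of \cite{GHW,OW}. Terms of negative index are
zero, and so are $\bar F_0$ and $\hat F_0$.

\subsubsection{Interior expansion}
The coefficients of $\sum\e^nF_n(t,x,v)$ satisfy
\begin{equation}\label{int}
DF_{n-2}=\sum_{i+j=n}Q(F_i,F_j).
\end{equation}
The leading term is $F_0=\mu=\rho(2\pi T)^{-3/2}\exp\{-|v-\fu|^2/(2T)\}$, where
$(\rho,\fu,T)$ solves the compressible Euler equations with the slip condition:
\begin{equation}\label{Euler}
\int_{\R^3}\psi\,D\mu\,dv=0\quad\text{for }\psi=(1,v,|v|^2),\qquad
\fu_3|_{x_3=0}=0 .
\end{equation}
Put $\cL F=-Q(\mu,F)-Q(F,\mu)$, and let $\cN$ be the span of the components of
$\psi\mu$. The orthogonal projection onto $\cN$ in $L^2(\mu^{-1}dv)$ is denoted
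by $\cP$, so that $\cP F=0$ means $\int\psi F\,dv=0$. The fluid variables of
$F_n$ are defined by
\begin{equation}\label{fluid}
\cP F_n=\Big\{\frac{\rho_n}{\rho}+u_n\cdot\frac{v-\fu}{T}
+\frac{\theta_n}{6T}\Big(\frac{|v-\fu|^2}{T}-3\Big)\Big\}\mu .
\end{equation}

\subsubsection{Viscous boundary layer expansion}
Let $y=x_3/\e$, $x_\pl=(x_1,x_2)$ and $D_\pl=\pa_t+v_1\pa_1+v_2\pa_2$. Values at
the wall are written $\mu_0,\cL_0,\cP_0,\cN_0$ and $(\rho^0,\fu^0,T^0)$. The
coefficient of $\e^n$ in the Taylor expansion of
$\sum\e^kF_k(t,x_\pl,\e y,v)$ is
\begin{equation}\label{H}
H_n=\sum_{l=0}^n\frac{y^l}{l!}\,\pa_3^lF_{n-l}\big|_{x_3=0}.
\end{equation}
The viscous layer $\sum\e^n\bar F_n(t,x_\pl,y,v)$ decays as $y\to\infty$ and
satisfies
\begin{equation}\label{visc}
D_\pl\bar F_{n-2}+v_3\pa_y\bar F_{n-1}
=\sum_{i+j=n}\big\{Q(H_i,\bar F_j)+Q(\bar F_j,H_i)+Q(\bar F_i,\bar F_j)\big\}.
\end{equation}
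Its fluid variables $(\bar\rho_n,\bar u_n,\bar\theta_n)$ are defined from
$\cP_0\bar F_n$ as in \eqref{fluid}. In \cite{GHW,OW} the powers $y^l$ with
$l>\fb$ are deleted from \eqref{visc}, where $\fb$ is an auxiliary integer. We
allow this truncation too. It does not affect the equations with $n\le\fb+1$.

\subsubsection{Knudsen boundary layer expansion}
Let $\eta=x_3/\e^2$. The Knudsen layer $\sum\e^n\hat F_n(t,x_\pl,\eta,v)$ decays
as $\eta\to\infty$ and satisfies
\begin{equation}\label{Kn}
v_3\pa_\eta\hat F_n+\cL_0\hat F_n=-D_\pl\hat F_{n-2}
+\sum_{\substack{i+j=n\\ i,j\ge1}}
\big\{Q(\hat H_i,\hat F_j)+Q(\hat F_j,\hat H_i)+Q(\hat F_i,\hat F_j)\big\}.
\end{equation}
The $\hat H_i$ are the polynomials in $\eta$ produced by the Taylor expansion of
the other two parts. All we use is that the right-hand side vanishes when
$\hat F_1=\dots=\hat F_{n-1}=0$. The three parts are coupled by the condition
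\begin{equation}\label{bc}
F_n+\bar F_n+\hat F_n\ \text{ is even in $v_3$ at }x_3=y=\eta=0 .
\end{equation}

\subsection{Hilbert expansion}
We fix a solution of \eqref{Euler} on $[0,\tau]$ and a constant $T_M$ with
\begin{equation}\label{hyp}
(\rho-1,\fu,T-1)\in C([0,\tau];H^s(\R^3_+)),\quad \inf\rho>0,\quad
T_M<\inf T\le\sup T<2T_M .
\end{equation}
Let $\mu_M=(2\pi T_M)^{-3/2}e^{-|v|^2/(2T_M)}$ and $\jb v=(1+|v|^2)^{1/2}$. For
$m\ge0$, let $X_m$ be the space of functions of $v$ with norm
\[
|F|_m=\|w_mF\|_{L^\infty_v},\qquad w_m=\jb v^m/\sqrt{\mu_M}.
\]

A function of $(t,x)$ or of $(t,x_\pl)$ is \emph{regular} of order $r$ if it is
$C^r$ and its derivatives up to order $r$ are bounded and square integrable. A
function of $(t,x_\pl,y)$ is a \emph{layer function} of order $r$ if the same is
true with the derivatives multiplied by $\jb y^r$. For functions that also depend
on $v$, this is required with values in every $X_m$. As in \cite{OW}, the
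regularity of the data is finite but large. We therefore omit $r$, with the
following convention: the conclusion of a statement holds to any prescribed order
once $s$ and the orders in its hypotheses are large enough. For each $N$ only
finitely many such statements are chained together.

An \emph{expansion of order $N$} is a family
$(F_n,\bar F_n,\hat F_n)_{1\le n\le N}$ with these properties:
\begin{itemize}
\item \eqref{int} and \eqref{visc}--\eqref{bc} hold for $n\le N$;
\item $F_n$ is regular and $\bar F_n$ is a layer function;
\item for each $m$, $|\hat F_n|_m$ is bounded, belongs to
$L^\infty_tL^2_{x_\pl,\eta}$, and tends to $0$ as $\eta\to\infty$.
\end{itemize}
Solutions of \eqref{BE} are understood in the mild sense, along reflected
trajectories, and with $w_0F^\e$ bounded. The remainder is measured by
\[
\|R\|_{\e}=\|R/\sqrt\mu\|_{L^2_{x,v}}+\e^3\|w_\fk R\|_{L^\infty_{x,v}} .
\]

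\begin{theorem}\label{main}
Assume \eqref{hyp}. Let $\fk\ge0$, $N\ge6$, $\fb\ge5$, and let
$(F_n,\bar F_n,\hat F_n)$ be any expansion of order $N$. Write
\begin{equation}\label{exp}
F^\e=\mu+\sum_{n=1}^N\e^n\Big\{F_n(t,x,v)
+\bar F_n\Big(t,x_\pl,\frac{x_3}\e,v\Big)
+\hat F_n\Big(t,x_\pl,\frac{x_3}{\e^2},v\Big)\Big\}+\e^5F^\e_R .
\end{equation}
Suppose that $F^\e(0)\ge0$ and $\|F^\e_R(0)\|_\e\le C_0$. Then there are
$\e_0>0$ and $C$ such that, for $0<\e\le\e_0$, problem \eqref{BE} has a unique
solution on $[0,\tau]$ with these data. It is nonnegative, and
\[
\sup_{0\le t\le\tau}\|F^\e_R(t)\|_\e\le C .
\]
\end{theorem}

The expansions themselves are supplied by the next theorem.

\begin{theorem}\label{prof}
Assume \eqref{hyp} and let $N\ge1$.

{\rm(i)} In every expansion of order $N$, $\hat F_n=0$ for
$n\le\min\{N,\fb+1\}$.

{\rm(ii)} For $1\le n\le N$, let $(\rho_n,u_n,\theta_n)(0)$ and
$\jb y^s(\bar u_{n,\pl},\bar\theta_n)(0)$ be given in $H^s(\R^3_+)$. Suppose that
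they satisfy, to high enough order, the compatibility conditions of the linear
problems \eqref{step2} and \eqref{step3}. Then the untruncated hierarchy
{\rm(}equivalently, the one with any $\fb\ge N-1${\rm)} has an expansion of order
$N$ with these initial data and with $\hat F_1=\dots=\hat F_N=0$.
\end{theorem}

\begin{remark}
Theorem \ref{main} is \cite[Theorem 1.1]{OW}, where $\tau=\tau^\delta$, with
$\fk\ge16$ relaxed to $\fk\ge0$. The assumptions of Theorem \ref{prof}(ii) are
those of \cite[Proposition 4.1]{OW}. In particular we recover the Euler limit
\[
\sup_{0\le t\le\tau}\big\{\|(F^\e-\mu)/\sqrt\mu\|_{L^2_{x,v}}
+\|w_\fk(F^\e-\mu)\|_{L^\infty_{x,v}}\big\}\le C\e .
\]
\end{remark}

\begin{remark}
If one chooses $\fb<N-1$, the truncation can break the symmetry beyond order
$\fb+1$. We do not construct those higher terms of the truncated recursion, since
Theorem \ref{prof}(ii) gives an untruncated expansion of any length. Theorem
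\ref{main} covers them all the same, because its proof uses only the size of the
terms with $n\ge7$. Our symmetry argument needs a flat, purely specular wall. It
does not replace the Knudsen layer theory of \cite{OW,JLW} in other settings.
\end{remark}

The idea of the proof is as follows. We work with the whole inner coefficient
$G_n=H_n+\bar F_n$. Its equations are invariant under
$(y,v)\mapsto(-y,v^*)$. If the lower order terms are symmetric, the difference
between $G_n$ and its mirror image, viewed as a Taylor series at $y=0$, solves a
homogeneous heat-type system. When no mass, tangential momentum or energy crosses
the wall, both Cauchy data of this difference vanish at $y=0$, and then so do all
its Taylor coefficients. Thus $G_n$ is already specular, and nothing is left for
a Knudsen layer to correct.

That a specular plane acts as a mirror is classical, see Grad \cite{Grad65}, but
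we do not know of an earlier statement of Theorem \ref{prof}(i). The order in
which the coefficients are found, and the two linear problems behind them, are
taken from \cite{GHW}. The use of two Maxwellians is due to \cite{Caf}. The
remainder estimate is a shortened form of the method of \cite{Guo10,GJJ1,GJJ2},
whose double use of Duhamel's formula goes back to Vidav \cite{Vidav}. Apart from
textbook facts we quote two results: the coercivity \eqref{coer}, and the
solvability of the linearized Euler equations (Lemma \ref{hyper}).

Section \ref{s2} contains the collision estimates. Section \ref{s3} proves the
symmetry and Theorem \ref{prof}(i). Section \ref{s4} constructs the expansion and
estimates the remainder.

\medskip
\noindent{\bf Notations.} The positive constants $c$ and $C$ do not depend on
$\e$. We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2_{x,v}$
and $L^\infty_{x,v}$, and $\|f\|_\nu=\|\sqrt\nu f\|$ with $\nu$ defined below.
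``Even'' and ``odd'' refer to the variable $v_3$.

\section{Estimates for the Soft Collision Operator}\label{s2}

\subsection{Preliminaries}
In this section $(\rho,\fu,T)$ is a parameter in $\{\rho>0,\ T_M<T<2T_M\}$, and
constants are uniform on compact subsets. The two bounds on $T$ give, for every
$m\ge0$,
\begin{equation}\label{gauss}
w_m\mu\le C_me^{-c|v|^2},\qquad |F|/\sqrt\mu\le C|F|_0\,e^{-c|v|^2}.
\end{equation}
Write $\cL=\nu-\cK$, where
\[
\nu(v)=\iint B\mu(u)\,d\omega du\cong\jb v^\kappa,\qquad
\cK F=Q_+(\mu,F)+Q_+(F,\mu)-Q_-(F,\mu).
\]
Recall that $\cP\{Q(F,G)+Q(G,F)\}=0$, that $\cL$ is symmetric in
$L^2(\mu^{-1}dv)$ and vanishes on $\cN$, and that
\begin{equation}\label{coer}
\int\frac{F\,\cL F}{\mu}\,dv\ge c_0\int\frac{\nu\,|(I-\cP)F|^2}{\mu}\,dv .
\end{equation}
For the standard Maxwellian see \cite{Guo03}; the general case follows by
translation and scaling. We also need an identity from \cite{BGL}:
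\begin{equation}\label{BGL}
Q(F,G)+Q(G,F)=\cL(FG/\mu)\qquad\text{for }F,G\in\cN .
\end{equation}
It follows by multiplying together the two relations
$\phi(u')+\phi(v')=\phi(u)+\phi(v)$ for $\phi=F/\mu$ and $\phi=G/\mu$.

\begin{lemma}
For $m\ge0$,
\begin{gather}
w_m|Q_\pm(F,G)|\le C\jb v^\kappa|F|_m|G|_m,\label{Qinf}\\
\int\frac{|Q(Z,F)|^2+|Q(F,Z)|^2}{\nu\mu}\,dv\le C|Z|_0^2\int\frac{F^2}\mu\,dv .
\label{Q2}
\end{gather}
\end{lemma}

\begin{proof}
Conservation of energy gives $\jb v\le\jb{u'}\jb{v'}$ and
\begin{equation}\label{weight}
w_m(v)\le Ce^{-|u|^2/(4T_M)}\min\{w_m(u')w_m(v'),\,w_m(u)w_m(v)\},
\end{equation}
which implies \eqref{Qinf}. Next let $f=F/\sqrt\mu$ and $g=G/\sqrt\mu$. By
$\mu(u')\mu(v')=\mu(u)\mu(v)$ and the Cauchy-Schwarz inequality,
$|Q_+(F,G)|^2\le\nu\mu\iint Bf(u')^2g(v')^2\,d\omega du$. The same holds for
$Q_-$ without primes. Since $du'dv'=dudv$, we get
\[
\int\frac{|Q_\pm(F,G)|^2}{\nu\mu}\,dv\le C\iint|v-u|^\kappa f(u)^2g(v)^2\,dudv .
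\]
In \eqref{Q2} one of $f,g$ is bounded by $C|Z|_0e^{-c|\cdot|^2}$, and we
integrate in its variable first.
\end{proof}

\begin{lemma}\label{lemK}
Let $m\ge0$. There is $\Phi\in L^1(\R^3)$ such that
\begin{equation}\label{K1}
w_m|\cK F|\le C\jb v^{\kappa-2}|F|_m,\qquad w_m|\cK F|\le\Phi*(w_m|F|).
\end{equation}
Consequently, for every $\zeta>0$,
\begin{equation}\label{K2}
|\nu^{-1}\cK F|_m\le\zeta|F|_m+C_\zeta\|F\|_{L^2_v}.
\end{equation}
\end{lemma}

\begin{proof}
Let $h=w_m|F|$. The term $w_m|Q_-(F,\mu)|$ is at most
$C\int|v-u|^\kappa e^{-c|u|^2-c|v|^2}h(u)\,du$, so it obeys both bounds in
\eqref{K1}.

Under the measure $|\cos\theta|\,d\omega$, the point $v'$ is uniformly
distributed on the sphere with diameter $[u,v]$, and $u'$ is its antipode. So
after bounding $\beta$ by $\beta_0|\cos\theta|$ we may exchange $u'$ and $v'$. By
\eqref{gauss}, \eqref{weight} and $|v-v'|=|u-u'|\le|u|+|u'|$, both gain terms,
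multiplied by $w_m$, are then bounded by a constant times
\[
\mathcal I=\iint|v-u|^\kappa|\cos\theta|\,
e^{-c(|u|^2+|u'|^2+|v-v'|^2)}h(v')\,d\omega du .
\]
Since $|v-v'|=|v-u||\cos\theta|$, we have
$\int|\cos\theta|e^{-c|v-v'|^2}d\omega\le C\jb{v-u}^{-2}$. Integration in $u$
gives the first bound.

For the second we use the variables of Grad \cite{Grad63}: $u=v+r\omega+z$ with
$r\in\R$ and $z\perp\omega$. Then $v'=v+r\omega$, $u'=v+z$, and
\[
|v-u|^\kappa|\cos\theta|=|r|(r^2+|z|^2)^{\frac{\kappa-1}2}
\le|r|^{\frac{\kappa+1}2}|z|^{\frac{\kappa-1}2}.
\]
As $-2<\frac{\kappa-1}2<0$, the integral of
$|z|^{\frac{\kappa-1}2}e^{-c|v+z|^2}$ over the plane $\omega^\perp$ is bounded
uniformly in $v$ and $\omega$. With $p=r\omega$ we obtain
\[
\mathcal I\le C\int_{\R^3}|p|^{\frac{\kappa-3}2}e^{-c|p|^2}h(v+p)\,dp,
\]
and this kernel is integrable because $\kappa>-3$.

For $|v|$ large, \eqref{K2} follows from the first bound. On the remaining ball
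use the second, and split $\Phi$ into a function of small $L^1$ norm and a
bounded function of compact support.
\end{proof}

\subsection{Estimate for $\cL^{-1}$}

\begin{proposition}\label{inv}
For every $m\ge0$, $\cL+\cP:X_m\to X_{m+|\kappa|}$ is an isomorphism. The
operator
\[
\cL^{-1}:=(\cL+\cP)^{-1}(I-\cP):X_{m+|\kappa|}\to X_m
\]
depends smoothly on $(\rho,\fu,T)$ in operator norm, and satisfies
$\cP\cL^{-1}=0$ and $\cL\cL^{-1}=\cL^{-1}\cL=I-\cP$.
\end{proposition}

\begin{proof}
Let $A=\nu^{-1}\cK$. We claim that $A^2$ is compact on $X_m$. A bounded sequence
has a weak-$*$ convergent subsequence, so it suffices to consider $F^j\to0$
weak-$*$. By \eqref{K1}, for fixed $v$ the functional $F\mapsto\cK F(v)$ is the
integral of $w_mF$ against an $L^1$ function. Hence $AF^j\to0$ pointwise, and in
$L^2_v$ by dominated convergence. Now \eqref{K2}, applied to $AF^j$, gives
$\limsup|A^2F^j|_m\le C\zeta$ for every $\zeta$. This proves the claim.

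By Riesz theory $I-A$ is Fredholm of index zero. So is $\cL+\cP=\nu(I-A)+\cP$,
because $\cP$ has finite rank. If $(\cL+\cP)F=0$, applying $\cP$ gives $\cP F=0$.
Then $\cL F=0$, and $F=0$ by \eqref{coer}. Thus $\cL+\cP$ is invertible.

The map $(\rho,\fu,T)\mapsto\mu$ is smooth into every $X_m$. By \eqref{Qinf},
$\cL+\cP$ is smooth in operator norm, and hence so is its inverse. The identities
follow from $\cP\cL=\cL\cP=0$.
\end{proof}

By \eqref{Euler} and \eqref{hyp}, $\mu$ differs from a fixed Maxwellian by a
regular function. Hence $Q$, $D$, $\cP$ and $\cL^{-1}$ preserve regular
functions, and their counterparts at the wall preserve layer functions. Layer
functions are also stable under $\int_y^\infty$, and under collision with the
$H_i$, which are polynomials in $y$. By the one-dimensional Sobolev inequality,
functions of both classes lie in $L^\infty_tL^2$ and have regular traces on the
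wall.

\section{Mirror Symmetry of the Viscous Layer}\label{s3}

\subsection{The inner equations}
Suppose that \eqref{int} holds for $n\le n_0$. Substituting $x_3=\e y$ and
expanding in $\e$, we see that $H=(H_n)$ solves
\begin{equation}\label{inner}
D_\pl G_{n-2}+v_3\pa_yG_{n-1}=\sum_{i+j=n}Q(G_i,G_j),\qquad G_0=\mu_0,
\end{equation}
for $n\le n_0$. The untruncated equation \eqref{visc} then says exactly that
$G_n=H_n+\bar F_n$ solves \eqref{inner} too.

As in the theory of the Milne problem \cite{BCN,GPS}, we split $\cN_0$
orthogonally into a diffusive and an acoustic part. With
$\xi=(v-\fu^0)/\sqrt{T^0}$, so that $v_3=\sqrt{T^0}\xi_3$, these are
\[
\cN_d=\operatorname{span}\{\xi_1\mu_0,\ \xi_2\mu_0,\ (|\xi|^2-5)\mu_0\},\qquad
\cN_a=\operatorname{span}\{\xi_3\mu_0,\ |\xi|^2\mu_0\}.
\]
Let $\Pi_d$ and $\Pi_a$ be the orthogonal projections. The Gaussian means of
$|\xi|^2,|\xi|^4,|\xi|^6$ are $3,15,105$, and therefore
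\begin{equation}\label{alg}
\begin{gathered}
\cP_0v_3\Pi_d=\Pi_dv_3\cP_0=0,\qquad\Pi_d\xi_i\Pi_d=0,\qquad
\Pi_d\xi_3^2\Pi_d=\Pi_d,\\
\Pi_av_3:\cN_a\to\cN_a\ \text{ is invertible}.
\end{gathered}
\end{equation}
By \eqref{coer} and the first of these identities,
$\Lambda:=\Pi_dv_3\cL_0^{-1}v_3$ is symmetric and uniformly positive definite on
$\cN_d$.

For a sequence $G$ with $G_0=\mu_0$, define
\begin{align*}
\cM_k[G]&=\cL_0^{-1}\Big\{\sum_{i=1}^{k-1}Q(G_i,G_{k-i})-v_3\pa_yG_{k-1}
-D_\pl G_{k-2}\Big\},\\
J_k[G]&=\Pi_d\big(v_3\cM_{k+1}[G]\big),
\end{align*}
and consider the following conditions, which involve only $G_0,\dots,G_k$:
\begin{align*}
&(a_k)\qquad (I-\cP_0)G_k=\cM_k[G],\\
&(b_k)\qquad \Pi_a(v_3\pa_yG_k+D_\pl G_{k-1})=0,\\
&(c_k)\qquad \Pi_dD_\pl G_k+\pa_yJ_k[G]=0,\\
&(d_k)\qquad \int v_3G_k\,dv=0\quad\text{and}\quad J_k[G]=0\qquad\text{at }y=0 .
\end{align*}
By \eqref{alg}, $(a_{k+1})$ implies $J_k[G]=\Pi_d(v_3G_{k+1})$. So $J_k$ is a
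flux of tangential momentum and heat. Applying $I-\cP_0$, $\Pi_a$ and $\Pi_d$ to
\eqref{inner}, we find
\begin{equation}\label{equiv}
\eqref{inner}\text{ for all }n\le n_0\quad\Longleftrightarrow\quad
(a_n),\ (b_{n-1}),\ (c_{n-2})\text{ for all }n\le n_0 .
\end{equation}
The conditions of index $k\le0$ hold automatically: by \eqref{Euler} and
\eqref{alg}, $\Pi_dD_\pl\mu_0=-\Pi_d(v_3\pa_3\mu|_{x_3=0})=0$. Note also that
$\cM_1=0$, so $(a_1)$ means $G_1\in\cN_0$.

\begin{lemma}\label{flux}
Let $k\ge1$, $G_1\in\cN_0$ and $U=\frac1{\rho^0}\int v_3G_1\,dv$. If $G_k$ is
replaced by $G_k+g$, where $g$ takes values in $\cN_d$, then $J_k[G]$ changes by
$Ug-\Lambda\pa_yg$.
\end{lemma}

\begin{proof}
The braces in $\cM_{k+1}[G]$ change by $Q(G_1,g)+Q(g,G_1)-v_3\pa_yg$, plus
$Q(g,g)$ if $k=1$. The derivative contributes $-\Lambda\pa_yg$. The operator
$\Pi_dv_3\cL_0^{-1}$ annihilates even functions, $g$ is even, and $Q$ commutes
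with $v\mapsto v^*$. So in the collision terms only the odd part of $G_1$
matters, and this part is $Uv_3\mu_0/T^0$. By \eqref{BGL} and \eqref{alg} it
contributes
\[
\frac U{T^0}\,\Pi_dv_3(I-\cP_0)(v_3g)=U\,\Pi_d(\xi_3^2g)=Ug.\qedhere
\]
\end{proof}

The formula $G^*(y,v)=G(-y,v^*)$ defines an involution on Taylor series at $y=0$.
We call $G$ \emph{symmetric} if its Taylor series is invariant, that is,
$\pa_y^jG(0,v^*)=(-1)^j\pa_y^jG(0,v)$. By our convention, this is required for
all $j$ up to a large finite order, and series are taken modulo the corresponding
power of $y$.

\begin{lemma}\label{sym}
Let $k\ge1$ and $G_1\in\cN_0$. Suppose that $G_0,\dots,G_{k-1}$ are symmetric and
that $(a_k)$, $(b_k)$, $(d_k)$ hold. Then $G_k$ and $\cM_{k+1}[G]$ are even at
$y=0$. If $(c_k)$ also holds, then $G_k$ is symmetric.
\end{lemma}

\begin{proof}
We compute with Taylor series at $y=0$. Since $\mu_0$ is even, the involution
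commutes with $Q$, $\cL_0^{-1}$, $\Pi_a$, $\Pi_d$, $D_\pl$ and $v_3\pa_y$. Hence
$\cM_j[G^*]=\cM_j[G]^*$ and $J_k[G^*]=-J_k[G]^*$. It follows that
\[
G^*=(G_0,\dots,G_{k-1},G_k+E),\qquad E:=G_k^*-G_k,
\]
satisfies each of $(a_k)$--$(d_k)$ that $G$ does. We subtract the conditions for
$G$ from those for $G^*$.

By $(a_k)$, $E\in\cN_0$. At $y=0$ the function $E$ is odd, hence a multiple of
$v_3\mu_0$, so the first condition in $(d_k)$ gives $E|_{y=0}=0$. By $(b_k)$ and
\eqref{alg}, $\pa_y\Pi_aE=0$. Thus $E\in\cN_d$, and Lemma \ref{flux} yields
\[
J_k[G^*]-J_k[G]=UE-\Lambda\pa_yE .
\]
The second condition in $(d_k)$ now gives $\pa_yE|_{y=0}=0$, so $E=O(y^2)$.
Therefore $G_k^*=G_k$ and $\cM_{k+1}[G^*]=\cM_{k+1}[G]$ at $y=0$. This is the
first assertion.

If $(c_k)$ holds, then
\[
\Lambda\pa_y^2E=\Pi_dD_\pl E+\pa_y(UE).
\]
When $E=O(y^j)$ with $j\ge2$, the right-hand side is $O(y^{j-1})$, and so
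$E=O(y^{j+1})$. By induction the Taylor coefficients of $E$ vanish.
\end{proof}

\subsection{Proof of Theorem \ref{prof}(i)}
Let $n\le\min\{N,\fb+1\}$, and suppose that $\hat F_j=0$ for $j<n$. The sequence
$G=H+\bar F$ solves \eqref{inner} up to index $n$, and \eqref{Kn} reduces to
\begin{equation}\label{Milne}
v_3\pa_\eta\hat F_n+\cL_0\hat F_n=0 .
\end{equation}
Hence $\cP_0(v_3\hat F_n)$ does not depend on $\eta$, and it vanishes because
$\hat F_n$ decays. Condition \eqref{bc} then gives
\[
\int v_3G_j\,dv=0,\qquad\Pi_d(v_3G_j)=0\qquad\text{at }y=0,\quad j\le n .
\]
In particular $(d_j)$ holds for $j<n$. By \eqref{equiv} and Lemma \ref{sym},
$G_1,\dots,G_{n-2}$ are symmetric, one after the other. The first assertion of
that lemma, with $k=n-1$, shows that $(I-\cP_0)G_n=\cM_n[G]$ is even at $y=0$
(for $n=1$ it is zero). So is $\cP_0G_n$, whose mass flux vanishes.

By \eqref{bc}, $\hat F_n$ is therefore even at $\eta=0$. Multiply \eqref{Milne}
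by $\hat F_n/\mu_0$ and integrate in $(\eta,v)$. The boundary terms vanish, and
\eqref{coer} gives $\hat F_n\in\cN_0$. Then $v_3\pa_\eta\hat F_n=0$, and the
decay gives $\hat F_n=0$. \qed

\section{Hilbert Expansion for Soft Potentials}\label{s4}

\subsection{Construction of the coefficients}
We need two linear fluid problems. The data of such a problem are
\emph{compatible} if the time derivatives at $t=0$, computed from the equation,
satisfy the time derivatives of the boundary condition.

The right-hand side of \eqref{fluid} is the derivative of $\mu$ with respect to
$(\rho,\fu,T)$ in the direction $(\rho_n,u_n,\theta_n/3)$. So for $F\in\cN$ the
expression $\int\psi DF\,dv$ is the linearized Euler operator. The first lemma is
classical and does not involve the collision kernel.

\begin{lemma}[{\cite[Section 3]{GHW}}]\label{hyper}
Consider the Euler equations linearized at $(\rho,\fu,T)$, with regular sources
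in the momentum and energy equations, a regular prescribed normal velocity on the
wall, and compatible initial data in $H^s$. This problem has a unique regular
solution on $[0,\tau]$.
\end{lemma}

\begin{lemma}\label{para}
Let $\sigma=\pa_3\fu_3|_{x_3=0}$. Let $S$ be a layer function, $\varphi(t,x_\pl)$
a regular function and $\jb y^sg_0\in H^s$, all with values in $\cN_d$, and
suppose that they are compatible. Then there is a unique layer function $g$ with
values in $\cN_d$ such that
\[
\Pi_dD_\pl g+\pa_y(\sigma yg)-\Lambda\pa_y^2g=S,\qquad
\pa_yg|_{y=0}=\varphi,\qquad g|_{t=0}=g_0 .
\]
\end{lemma}

\begin{proof}
Normalize the basis of $\cN_d$ given above, and identify $g$ with its
coordinates. By \eqref{alg} the equation becomes
\[
\pa_tg+\fu^0_\pl\cdot\nabla_\pl g+\sigma y\pa_yg+Vg-\Lambda\pa_y^2g=S,
\]
where the matrices $V$ and $\Lambda$ depend only on $(t,x_\pl)$ and are bounded
together with their derivatives. The flow of
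$\fu^0_\pl\cdot\nabla_\pl+\sigma y\pa_y$ has the form
$(x_\pl,y)\mapsto(X(t,x_\pl),\ell(t,x_\pl)y)$ with $c\le\ell\le C$. It preserves
the wall and the class of layer functions. In these coordinates the two transport
terms disappear, and $\Lambda$ is divided by $\ell^2$.

Let $g^\flat$ be the Taylor polynomial in $t$, of high degree, determined by the
equation and $g_0$. Subtract
$g^\flat+ye^{-y}(\varphi-\pa_yg^\flat|_{y=0})$ from $g$. By compatibility we are
left with
\[
\pa_tg+Vg-\Lambda\pa_y^2g=S,\qquad\pa_yg|_{y=0}=0,\qquad g|_{t=0}=0,
\]
where the new $S$ vanishes to high order at $t=0$. The cosine transform in $y$
turns this into a family of linear ordinary differential equations, which gives
existence and uniqueness. Testing with $\jb y^{2l}g$ gives, in $L^2_{x_\pl,y}$,
\[
\frac d{dt}\|\jb y^lg\|_{L^2}^2+c\|\jb y^l\pa_yg\|_{L^2}^2
\le C\|\jb y^lg\|_{L^2}^2+\|\jb y^lS\|_{L^2}^2 .
\]
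The derivatives of $g$ in $(t,x_\pl)$ have the same zero data, and are estimated
in the same way by induction on their order. In the commutators with
$\Lambda\pa_y^2$ one integrates by parts once in $y$. Truncated weights and
difference quotients justify these steps. Finally, the higher $y$-derivatives are
read off from $\pa_y^2g=\Lambda^{-1}(\pa_tg+Vg-S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prof}{\rm(ii)}]
By induction on $k\le N$ we find a regular $F_k$ and a layer function $\bar F_k$
such that $G=H+\bar F$ satisfies $(a_k)$--$(d_k)$, and
\begin{equation}\label{Ik}
(I-\cP)F_k=\cL^{-1}\Big\{\sum_{i=1}^{k-1}Q(F_i,F_{k-i})-DF_{k-2}\Big\},\qquad
\cP DF_k=0 .
\end{equation}
Suppose that this has been done for the indices below $k$. We look for
$\bar F_k=\bar F_k'+g$ with $\Pi_d\bar F_k'=0$ and $g\in\cN_d$.

\smallskip
\noindent{\it Step 1.} Define $\bar F_k'$ by
\begin{equation}\label{step1}
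(I-\cP_0)\bar F_k'=\cM_k[G]-\cM_k[H],\qquad
\Pi_a(v_3\bar F_k')=\int_y^\infty\Pi_aD_\pl\bar F_{k-1}\,dy' .
\end{equation}
By \eqref{alg}, the second equation determines $\Pi_a\bar F_k'$. Every term on
the right contains some $\bar F_j$ with $j<k$, so $\bar F_k'$ is a layer
function.

\smallskip
\noindent{\it Step 2.} The first equation in \eqref{Ik} defines the regular
function $(I-\cP)F_k$. Lemma \ref{hyper} provides $\cP F_k$, with the given
initial data, such that
\begin{equation}\label{step2}
\begin{aligned}
\int\psi\,D\cP F_k\,dv&=-\sum_{i=1}^3\pa_i\int v_i\psi\,(I-\cP)F_k\,dv,\\
\rho u_{k,3}\big|_{x_3=0}&=-\int v_3\bar F_k'\big|_{y=0}\,dv .
\end{aligned}
\end{equation}
This gives $\cP DF_k=0$. It also gives the first condition in $(d_k)$, since $g$
is even.

For the moment, define $F_{k+1}$ and $F_{k+2}$ by the first formula in
\eqref{Ik}, with zero fluid part. Then \eqref{int} holds for $n\le k+2$, so $H$
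satisfies $(a_k)$--$(c_k)$ by \eqref{equiv}. These conditions involve only
$F_0,\dots,F_k$, and we discard the two auxiliary terms. By \eqref{step1} and
\eqref{alg}, $G$ now satisfies $(a_k)$ and $(b_k)$ for every choice of $g$.

\smallskip
\noindent{\it Step 3.} Steps 1 and 2 for $k=1$ give $\bar F_1'=0$ and
$u_{1,3}|_{x_3=0}=0$. Hence, in Lemma \ref{flux},
\[
U=\frac1{\rho^0}\int v_3H_1\,dv=\sigma y .
\]
Let $G'=(G_0,\dots,G_{k-1},H_k+\bar F_k')$, which is known. By Lemma \ref{flux}
and $(c_k)$ for $H$, condition $(c_k)$ for $G$ and the second condition in
$(d_k)$ read
\begin{equation}\label{step3}
\begin{aligned}
\Pi_dD_\pl g+\pa_y(\sigma yg)-\Lambda\pa_y^2g
&=-\Pi_dD_\pl\bar F_k'-\pa_y\big(J_k[G']-J_k[H]\big),\\
\Lambda\pa_yg\big|_{y=0}&=J_k[G']\big|_{y=0}.
\end{aligned}
\end{equation}
The source is a layer function, for the same reason as in Step 1. The boundary
datum is regular, because each of its terms contains a derivative of $\mu$ or a
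coefficient of positive index. As $\Pi_a\bar F_k$ is known, prescribing
$(\bar u_{k,\pl},\bar\theta_k)(0)$ amounts to prescribing $g(0)$. Lemma
\ref{para} provides $g$ and completes the induction.

\smallskip
By \eqref{Ik} and \eqref{equiv}, equations \eqref{int} and \eqref{visc} hold for
$n\le N$. By Lemma \ref{sym}, $G_1,\dots,G_N$ are symmetric. At the wall
$G_n=F_n+\bar F_n$, so \eqref{Kn} and \eqref{bc} hold with $\hat F_n=0$.
\end{proof}

\subsection{Estimates on the remainder}
Take an expansion as in Theorem \ref{main}. Since $N\ge6$ and $\fb\ge5$,
equations \eqref{visc} with $n\le6$ are untruncated, and
$\hat F_1=\dots=\hat F_6=0$ by Theorem \ref{prof}(i). Hence
\[
F^a=\mu+\sum_{n=1}^6\e^n\{F_n(t,x,v)+\bar F_n(t,x_\pl,x_3/\e,v)\}
\]
satisfies the specular condition exactly.

\begin{lemma}\label{res}
Let $S=\e^{-7}\{Q(F^a,F^a)-\e^2DF^a\}$. For each $m$, the function $|S|_m$ is
bounded in $L^\infty_t(L^2_x\cap L^\infty_x)$, uniformly for $0<\e\le1$.
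\end{lemma}

\begin{proof}
Let $F$, $\bar F$ and $H$ denote here the sums of $\e^nF_n$, $\e^n\bar F_n$ and
$\e^nH_n$ over $0\le n\le6$. Then
\begin{align*}
\e^7S={}&\big\{Q(F,F)-\e^2DF\big\}\\
&+\big\{Q(H,\bar F)+Q(\bar F,H)+Q(\bar F,\bar F)
-\e^2D_\pl\bar F-\e v_3\pa_y\bar F\big\}\\
&+Q(F-H,\bar F)+Q(\bar F,F-H).
\end{align*}
The two braces are polynomials in $\e$, whose coefficients are regular functions
and layer functions respectively. By \eqref{int} and \eqref{visc}, the
coefficients of degree at most $6$ vanish. In the last line Taylor's formula
gives $|F-H|_m\le C\e^7\jb y^7$, and the decay of $\bar F$ absorbs $\jb y^7$.
\end{proof}

From now on we extend all functions to $x_3<0$ by $F(t,x,v)=F(t,x^*,v^*)$. This
straightens the reflected trajectories. So solutions of \eqref{BE} are exactly
the restrictions of mirror symmetric mild solutions in the whole space. As $\mu$
and $F^a$ are specular, their extensions are Lipschitz in $(t,x)$, and $D$
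produces no measure on the wall. The extended $\mu$ is a local Maxwellian to
which Section \ref{s2} applies, and
\begin{equation}\label{logmu}
|D\log\mu|\le\chi(t,x)\jb v^3,\qquad\chi\in L^\infty_t(L^2_x\cap L^\infty_x).
\end{equation}

For $F^\e=F^a+\e^5R$, the Boltzmann equation becomes
\begin{equation}\label{Req}
DR+\frac1{\e^2}\cL R=\frac1\e\{Q(Z,R)+Q(R,Z)\}+S,\qquad
Z=\frac{F^a-\mu}\e+\frac{\e^4}2R .
\end{equation}
Put $f=R/\sqrt\mu$ and $h=w_\fk R$. In the next two lemmas $\e$ is small, and $R$
is a solution on $[0,t_*]\subset[0,\tau]$ with $f(0)\in L^2$ and
\begin{equation}\label{boot}
\e^4h_*\le1,\qquad\text{where } h_*:=\sup_{t\le t_*}\|h(t)\|_\infty .
\end{equation}
In particular $|Z|_\fk\le C$. The constants below do not depend on $t_*$.

\begin{lemma}\label{L2}
It holds that $\sup_{t\le t_*}\|f(t)\|\le C(1+\|f(0)\|)$.
\end{lemma}

\begin{proof}
Dividing \eqref{Req} by $\sqrt\mu$ gives
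\[
Df=\mathcal Af+\frac S{\sqrt\mu}-\frac12(D\log\mu)f,
\]
where $\mathcal A$ collects the collision terms, with $Z$ regarded as given. The
last two terms lie in $L^\infty_t(L^2\cap L^\infty)$, by \eqref{gauss},
\eqref{logmu} and Lemma \ref{res}. For fixed $\e$, the linear operator
$\mathcal A$ is bounded on $L^2$ by \eqref{Q2}, and on $L^\infty$ because
$\iint B\sqrt{\mu(u)}\,d\omega du\le C$. The Duhamel series for $f$ therefore
converges in both spaces. So $f\in C([0,t_*];L^2)$, and the energy identity
holds.

Let $f^\perp=(I-\cP)R/\sqrt\mu$. The braces in \eqref{Req} are annihilated by
$\cP$, so \eqref{coer} and \eqref{Q2} give
\[
\frac12\frac d{dt}\|f\|^2+\frac{c_0}{\e^2}\|f^\perp\|_\nu^2
\le\frac C\e\|f\|\,\|f^\perp\|_\nu+C\|f\|+\iint\chi\jb v^3f^2\,dvdx .
\]
Where $\jb v\le\e^{-1/6}$ we have $\jb v^3\le\e^{-1}\jb v^\kappa$. This part of
the last integral is thus at most $C\|f\|^2+C\e^{-1}\|f^\perp\|_\nu^2$. Elsewhere
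\eqref{gauss} and \eqref{boot} give
\[
\jb v^3|f|\le C\e^{-4}\jb v^3e^{-c|v|^2}\le C\jb v^{27}e^{-c|v|^2},
\]
so the other part is at most $C\|\chi\|_{L^2_x}\|f\|$. For small $\e$ the terms
with $f^\perp$ are absorbed, and $\frac d{dt}\|f\|^2\le C(1+\|f\|^2)$. Gronwall's
inequality finishes the proof.
\end{proof}

\begin{lemma}\label{Linf}
It holds that
$h_*\le C\big(1+\|h(0)\|_\infty+\e^{-3}\sup_{t\le t_*}\|f(t)\|\big)$.
\end{lemma}

\begin{proof}
Let $M=1+\|h(0)\|_\infty$ and $q(t,x)=\|R(t,x,\cdot)\|_{L^2_v}$. Let
$q_*<\infty$ be the essential supremum of $q$ for $t\le t_*$. Choose
$\lambda(v)=c\,\e^{-2}\jb v^\kappa\le\e^{-2}\nu$. Given $\zeta>0$, estimates
\eqref{K2}, \eqref{Qinf} and Lemma \ref{res} show that, for small $\e$,
\[
|Dh+\e^{-2}\nu h|\le\lambda\,(1+\zeta h_*+C_\zeta q).
\]
Integrating along straight lines, we get
\begin{equation}\label{Duh}
|h(t,x,v)|\le M+\zeta h_*+C_\zeta\int_0^t\lambda e^{-\lambda r}q(t-r,x-rv)\,dr .
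\end{equation}
We use this inequality twice. With $\zeta=\frac12$ it gives
\begin{equation}\label{hq}
h_*\le2M+C_1q_* .
\end{equation}

Next we divide \eqref{Duh} by $w_\fk$ and take the $L^2_v$ norm. Since
$\lambda\le C\e^{-2}$, the part $r\le\delta\e^2$ of the integral contributes at
most $C\delta q_*$. For $r\ge\delta\e^2$ we use
\[
\frac{\lambda e^{-\lambda r}}{w_\fk}\le\frac C{w_\fk\lambda r^2}
\le\frac{C\e^2}{r^2},\qquad
\|q(t-r,x-rv)\|_{L^2_v}=r^{-3/2}\|R(t-r)\|,
\]
together with $\|R\|\le C\|f\|$ and
$\int_{\delta\e^2}^\infty\e^2r^{-7/2}dr=\frac25\delta^{-5/2}\e^{-3}$. Minkowski's
inequality then gives
\[
q_*\le C_2(M+\zeta h_*)
+C_\zeta'\Big(\delta q_*+\delta^{-5/2}\e^{-3}\sup_{t\le t_*}\|f(t)\|\Big),
\]
where $C_2=\|1/w_\fk\|_{L^2_v}$. Choose first $\zeta$ with
$C_1C_2\zeta\le\frac14$, and then $\delta$ with $C_\zeta'\delta\le\frac14$. By
\eqref{hq} we get $q_*\le C(M+\e^{-3}\sup\|f\|)$, and \eqref{hq} gives the same
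bound for $h_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix $\e$ and extend the initial data to the whole space. By \eqref{Qinf}, $Q$ is
a bounded bilinear map for the norm $\|w_\fk\cdot\|_\infty$. Let
$M_0=\|w_\fk F^\e(0)\|_\infty$. There is $\gamma=CM_0$ such that
$Q(F,F)+\gamma F\ge0$ whenever $F\ge0$ and $\|w_\fk F\|_\infty\le2M_0$. Hence the
Duhamel map of
\[
(D+\e^{-2}\gamma)F=\e^{-2}\{Q(F,F)+\gamma F\}
\]
is a contraction of this set of functions on a time interval of length
$c\,\e^2/M_0$. We obtain a nonnegative solution, which continues as long as
$\|w_\fk F^\e\|_\infty$ stays bounded. It is unique by \eqref{Qinf} with $m=0$
and Gronwall's inequality. By uniqueness it is mirror symmetric, so it solves
\eqref{BE}.

Comparing $F^\e=F^a+\e^5R$ with \eqref{exp}, we find
\[
R-F^\e_R=\sum_{n=7}^N\e^{n-5}(F_n+\bar F_n+\hat F_n),\qquad\text{so that}\qquad
\sup_t\|R-F^\e_R\|_\e\le C\e^2 .
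\]
Thus $\|R(0)\|_\e\le C$, and $\e^4\|h(0)\|_\infty\le C\e$. The function
$t\mapsto\|h(t)\|_\infty$ is continuous, because $Dh$ is locally bounded in time.
On any interval $[0,t_*]$ where \eqref{boot} holds, Lemmas \ref{L2} and
\ref{Linf} give $\|R(t)\|_\e\le C$. Hence $\e^4h_*\le C\e\le\frac12$ for
$\e\le\e_0$. By continuity, \eqref{boot} persists and the solution exists on all
of $[0,\tau]$, with $\sup_t\|F^\e_R(t)\|_\e\le C$. \qed

\end{document}
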